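# Production of four leptons in polarized $\gamma\gamma$ interactions: analytic cross sections at finite energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Production of two charged lepton pairs by two photons is studied analytically at the lowest order of QED, with the lepton masses and the photon polarizations kept together. The photon-exchange contribution, which dominates at high energy, is obtained exactly for all energies and masses. For equal masses it reduces to one integral over complete elliptic integrals. Its first correction to the known high-energy constant is found in full, with all logarithms and constants. For two different flavours this gives the leading energy dependence and the leading helicity asymmetry of the complete cross section. The threshold law is derived from all diagrams, for different and for identical leptons. An inequality between these two cases reveals a normalization error in earlier numerical results.

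## 1 Introduction

The reaction $\gamma\gamma\to4l$ matters at a photon collider for two reasons. It is a background to the leptonic decays of heavy bosons, and it can be used to calibrate the luminosity and polarization of the beams. Its total cross section does not fall with energy, so it also contributes to the absorption of cosmic photons. These applications call for its dependence on energy, masses and polarization.

Sotsky [1] computed the cross sections with angular cuts at 60–2000 GeV by Monte Carlo integration. Polarized results were obtained there for massless leptons, and massive results for unpolarized particles. Other numerical calculations can be found in refs. [2, 3].

The analytic results for the total cross section concern the limit $s\to\infty$. Cheng and Wu [4] and Lipatov and Frolov [5] found the constant

$$\sigma_\infty=\frac{\alpha^4}{36\pi m^2}\,(175\zeta_3-38).$$

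This limit is also known for unequal masses [6, 7], as are the small-angle helicity amplitudes [8]. Brown et al. [9] estimated the energy dependence of the dominant contribution. Exact energy dependence is known for related processes of order $\alpha^3$ [10]. To my knowledge, neither a closed finite-energy formula nor the correction to the constant has been given for $\gamma\gamma\to4l$.

This paper supplies both for the photon-exchange diagrams, and determines what follows for the complete cross section. The starting point is the standard description of photon exchange by structure functions [6]. The double Mellin transform used below is borrowed from high-energy factorization [11]. Here it is applied with exact kinematics, where it still factorizes.

## 2 Calculation

### Diagrams

Consider $\gamma(k_1)\gamma(k_2)\to a^+a^-b^+b^-$ with $m_a\le m_b$, summed over lepton spins. The threshold is $s_0=4(m_a+m_b)^2$. Let $\lambda_{1,2}$ be the degrees of circular polarization, with $\lambda_1\lambda_2=1$ for equal helicities. Let $\xi_{1,2}$ be the degrees of linear polarization and $\psi$ the angle between the two planes. Then

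$$\sigma=\sigma^0+\lambda_1\lambda_2\,\sigma^c+\xi_1\xi_2\cos2\psi\;\sigma^l. \tag{1}$$

For different flavours there are twenty diagrams, in three gauge-invariant groups:

- four $t$-channel diagrams, where photon 1 makes pair $a$, photon 2 makes pair $b$, and the pairs exchange a photon;
- four $u$-channel diagrams, with the initial photons interchanged;
- twelve bremsstrahlung diagrams, where one lepton line absorbs both photons and radiates the other pair.

The pairs are C-even in the first two groups and C-odd in the third. The third group therefore does not interfere with the others in the total cross section, and

$$\sigma=2\sigma_t+\sigma_{tu}+\sigma_B,\qquad \sigma_B\ge0. \tag{2}$$

Here $\sigma_t$ is the square of the first group and $\sigma_{tu}$ is its interference with the second. For identical leptons, $\sigma_t$ at $m_a=m_b$ is the direct photon-exchange term, with the statistical factor included.

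### Photon exchange with exact kinematics

Let the pair momenta be $k_1+q$ and $k_2-q$, and define

$$Q^2=-q^2,\quad \nu_1=2k_1q,\quad \nu_2=-2k_2q,\quad x_i=\frac{Q^2}{\nu_i},\quad y=\frac{Q^2}{s\,x_1x_2}.$$

Since $q_\perp^2=Q^2(1-y)$, the physical region has $y\le1$, and $d^4q=d\nu_1d\nu_2\,dQ^2d\varphi/(4s)$.

For a pair of invariant mass $W$ put $\bar x=1-x$, $\rho=4m^2/W^2$, $\beta=\sqrt{1-\rho}$ and $\Lambda=\ln\frac{1+\beta}{1-\beta}$. The known $\gamma^*\gamma\to l^+l^-$ cross sections [6, 12] $\sigma_{TT}$, $\sigma_{LT}$, $(\sigma_0-\sigma_2)/2$ and $(\sigma_\parallel-\sigma_\perp)/2$ are, in units of $4\pi\alpha^2/(W^2+Q^2)$,

$$\begin{aligned}
f_T&=[x^2+(1+\rho-\tfrac12\rho^2)\bar x^2]\Lambda-[(x-\bar x)^2+\rho\bar x^2]\beta,\\
f_L&=2x\bar x\,(2\beta-\rho\Lambda),\\
f_G&=(x-\bar x)\Lambda+(3\bar x-x)\beta,\\
f_P&=-(x^2+\tfrac12\rho\bar x^2)\beta-(\rho x\bar x+\tfrac14\rho^2\bar x^2)\Lambda .
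\end{aligned}\tag{3}$$

They vanish for $\rho>1$. We write $f_2=f_T+f_L$.

In the space orthogonal to $q$, take a timelike unit vector $e_0$ along the projection of the photon momentum. Let $n$ be the unit normal to $k_1,k_2,q$, and let $e$ complete the basis. The tensor $W^{\mu\nu}=\frac1{4\pi}\sum\int d\Gamma\,J^\mu J^{\nu*}$ of one pair is

$$W=\frac{\alpha}{2\pi}\Big\{f_T(ee+nn)+f_L\,e_0e_0+i\lambda f_G(en-ne)+\xi f_P\big[(ee-nn)\cos2\phi+(en+ne)\sin2\phi\big]\Big\},$$

where $\phi$ is the azimuth of the linear polarization relative to $q_\perp$. The cross section is

$$d\sigma_t=\frac1{2s}\,\frac{d^4q}{(2\pi)^4}\,\frac{(4\pi\alpha)^2(4\pi)^2}{Q^4}\,W_a\cdot W_b .$$

The bases of the two pairs share $n$ and differ by a boost with $c=e_0^a\cdot e_0^b=2/y-1$. Contraction and averaging over $\varphi$ give the following coefficients:

- $1+c^2$ for $f_Tf_T$, $c^2-1$ for $f_Tf_L$ and $f_Lf_T$, and $c^2$ for $f_Lf_L$;
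- $2c\,\lambda_1\lambda_2$ for $f_Gf_G$;
- $\frac12(1+c)^2\xi_1\xi_2\cos2\psi$ for $f_Pf_P$.

The signs of the last two are fixed by angular momentum conservation at $c=1$, where the photons are collinear. Hence, for $X=0,c,l$,

$$d\sigma_t^X=\frac{\alpha^4}{\pi}\,\frac{dQ^2}{Q^4}\,dx_1dx_2\;\mathcal K_X, \tag{4}$$

$$\mathcal K_0=4(1-y)f_2^af_2^b+y^2(2f_T^af_T^b+f_L^af_L^b),\qquad
\mathcal K_c=2y(2-y)f_G^af_G^b,\qquad \mathcal K_l=2f_P^af_P^b .$$

### Integration

Put $r=m^2/Q^2=\rho\bar x/(4x)$ and introduce Mellin variables $z,w$, with

$$j=z+w,\qquad u=zw,\qquad g(z)=\frac{\Gamma(z)^3\,\Gamma(z+1)}{\Gamma(2z+2)} .$$

Change the variable $r$ to $\rho$ and use

$$\int_0^1\rho^{z-1}\beta\,d\rho=\mathrm B(z,\tfrac32),\qquad \int_0^1\rho^{z-1}\Lambda\,d\rho=\frac1z\,\mathrm B(z,\tfrac12).$$

The $x$ integrals are Beta functions as well, and their sum factorizes:

$$\int_0^1dx\,x^{j-1}\int_0^\infty dr\,r^{z-1}f_i=\frac{g(z)\,\Gamma(w)}{\Gamma(z)\,\Gamma(j+3)}\;p_i(z). \tag{5}$$

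With $A=j^2+j+2$ and $B=(j+1)(j+4)$, the polynomials are

$$p_2=A+Bz,\qquad p_L=4u,\qquad p_G=(j-1)(j+2)(z+1),\qquad p_P=-j(j+1)z,$$

and $p_T=p_2-p_L$.

Now take the moment $\int ds\,s^{-j}\sigma_t^X$ and trade $s$ for $y$:

$$ds\,s^{-j}=\left(\frac{Q^2}{x_1x_2}\right)^{1-j}y^{j-2}\,dy .$$

The four integrations separate. The $y$ integral replaces $1-y$, $y^2$, $y(2-y)$ and $1$ by

$$\frac1{j(j-1)},\qquad\frac1{j+1},\qquad\frac{j+2}{j(j+1)},\qquad\frac1{j-1},$$

respectively. By Parseval's formula, the $Q^2$ integral becomes an integral over $z$ of eq. (5) times the same expression with $z\leftrightarrow w$. Inverting the moment gives

$$\boxed{\;\sigma_t^X=\frac{\alpha^4}{\pi s}\iint\frac{dz\,dw}{(2\pi i)^2}\left(\frac{s}{m_a^2}\right)^{z}\left(\frac{s}{m_b^2}\right)^{w}\frac{g(z)\,g(w)}{\Gamma(j+3)^2}\;R_X\;} \tag{6}$$

on vertical lines with $\operatorname{Re}z>0$, $\operatorname{Re}w>0$ and $\operatorname{Re}j>1$, where

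$$\begin{aligned}
R_0&=\frac{2A\,(A^2+ABj+B^2u)}{j(j^2-1)}+\frac{48u^2-8u(2A+Bj)}{j+1},\\
R_c&=\frac{2(j-1)^2(j+2)^3(1+j+u)}{j(j+1)},\qquad R_l=\frac{2j^2(j+1)^2u}{j-1}.
\end{aligned}\tag{7}$$

For large imaginary parts of equal sign, Stirling's formula bounds the integrand by a constant times $|z|^{2\operatorname{Re}z-3/2}|w|^{2\operatorname{Re}w-3/2}|j|^{-2\operatorname{Re}j-2}$. For opposite signs there is an additional exponential damping. The integral thus converges absolutely, and the contour shifts made below are allowed.

### Expansion at high energy

Move the $j$ contour to the left. The pole at $j=1$ gives the constant limit and the pole at $j=0$ gives the $1/s$ term. The next pole is at $j=-1$. Therefore

$$\sigma_t^X=\sigma_\infty^X+\frac{\alpha^4}{\pi s}\,N_X+O(s^{-2+\epsilon}), \tag{8}$$

with $\sigma_\infty^c=0$ and

$$\begin{pmatrix}\sigma_\infty^0\\ \sigma_\infty^l\end{pmatrix}=\frac{2\alpha^4}{9\pi}\int_{\operatorname{Re}z=1/2}\frac{dz}{2\pi i}\,\frac{g(z)g(1-z)}{m_a^{2z}\,m_b^{2-2z}}\begin{pmatrix}2(2+5z)(7-5z)\\ z(1-z)\end{pmatrix}. \tag{9}$$

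To find $N_X$, define $L=\ln(s/m_b^2)$ and $\Delta=\ln(m_b^2/m_a^2)$. The integrand of eq. (6) is $e^{jL+z\Delta}E\,Y_X/(ju^3)$, where

$$E=\frac{\Gamma(1+z)^4\,\Gamma(1+w)^4}{\Gamma(1+2z)\Gamma(1+2w)\Gamma(1+j)^2},\qquad Y_X=\frac{jR_X}{(j+1)^2(j+2)^2(1+2j+4u)} .$$

At fixed $j$, move the $z$ contour to $\operatorname{Re}z=-\frac12$. This picks up the residue at $z=0$. For $k=1,2,3$, the residues of $e^{z\Delta}/u^k$ there are

$$\frac1j,\qquad \frac{\Delta}{j^2}+\frac2{j^3},\qquad \frac{\Delta^2}{2j^3}+\frac{3\Delta}{j^4}+\frac6{j^5}. \tag{10}$$

The subsequent residue at $j=0$ needs $E$ and $Y_X$ through fifth order, with $u$ counted as second order:

$$\begin{aligned}
E={}&1-\zeta_2j^2+2\zeta_3j^3-\tfrac94\zeta_4j^4+(6\zeta_5-2\zeta_2\zeta_3)j^5\\
&+u\,[-4\zeta_3j+12\zeta_4j^2+(4\zeta_2\zeta_3-28\zeta_5)j^3]+u^2(28\zeta_5j-6\zeta_4),\\
Y_0={}&-4+6j-24j^2+54j^3-137j^4+\tfrac{613}2j^5\\
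&+u\,(-32j+155j^2-\tfrac{1131}2j^3)+140ju^2,\\
Y_c={}&4-22j+68j^2-168j^3+376j^4-800j^5\\
&+u\,(-12+94j-418j^2+1434j^3)+u^2(48-472j),\\
Y_l={}&-\tfrac12j^3u .
\end{aligned}$$

Multiplying these series and using eq. (10) gives a polynomial $P_X(L,\Delta)$. We find $P_l=-1$. The polynomials $P_0$ and $P_c$ are listed in the Table.

The remaining integral along $\operatorname{Re}z=-\frac12$ has at $j=0$ only the simple pole of $R_X$. Its residue is $-16(1-4z^2)$, $16(1-z^2)$ and $0$ for $X=0,c,l$. At that point

$$g(z)g(-z)=-\frac{\pi^3\cos\pi z}{z^3(1-4z^2)\sin^3\pi z}.$$

Closing the contour to the left and summing over the poles $z=-n$ gives

$$\begin{aligned}
N_0&=P_0-2\sum_{n\ge1}\frac{\partial^2}{\partial n^2}\frac{e^{-n\Delta}}{n^3},\\
N_c&=P_c+2\sum_{n\ge1}\frac{\partial^2}{\partial n^2}\frac{(n^2-1)\,e^{-n\Delta}}{n^3(4n^2-1)},\qquad N_l=-1 .
\end{aligned}\tag{11}$$

### Equal masses

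Set $m_a=m_b=1$ and $h(z)=\Gamma(z)^4/\Gamma(2z)=2(2z+1)g(z)$. Define

$$\langle F\rangle=\int\frac{dz}{2\pi i}\,h(z)h(j-z)F,\qquad J(j)=\langle1\rangle .$$

The relation $h(z+1)=z^3h(z)/(4z+2)$ gives $\langle z^3/(2z+1)\rangle=2J(j+1)$. The integral of $h(z+1)h(w)(z+1-w)$ vanishes by antisymmetry, which gives $\langle z^3\rangle=2jJ(j+1)$. Symmetrizing both identities in $z\leftrightarrow w$, with $D=1+2j+4u$, we obtain

$$\langle u\rangle=\frac{j^2J(j)-4J(j+1)}3,\qquad \Big\langle\frac1D\Big\rangle=\frac{(2j^2-3j+3)J(j)-32J(j+1)}{3(j+1)} .$$

Each $R_X$ is at most quadratic in $u$, so these relations determine $\langle R_X/D\rangle$. With $\chi(j)=J(j)/\Gamma(j)^2$,

$$\int ds\,s^{-j}\sigma_t^X=\frac{\alpha^4}{\pi}\,\frac{\langle R_X/D\rangle}{4\Gamma(j+3)^2}=\frac{\alpha^4}{\pi}\big[a_X\chi(j)+b_X\chi(j+1)\big],$$

$$\begin{aligned}
a_0&=\frac{j^9+7j^8+9j^7-14j^6-3j^5+93j^4+145j^3+126j^2+60j+24}{6(j-1)j^3(j+1)^4(j+2)^2},\\
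b_0&=-\frac{4(2j^6+17j^5+39j^4-7j^3-126j^2-156j-73)}{3(j-1)(j+1)^4(j+2)^2},\\
a_c&=\frac{(j-1)^2(j+2)(j^3+3)}{6j^3(j+1)^4},\qquad b_c=-\frac{4(j-1)^2(j+2)(2j+3)}{3j(j+1)^4},\\
a_l&=-\frac{j^2}{6(j+1)(j+2)^2},\qquad b_l=\frac{4j^2(2j+1)}{3(j^2-1)(j+2)^2}.
\end{aligned}$$

Since $h(z)=2^{3-2z}\int_0^\infty t^{2z-1}K_0(t)^2dt$, Parseval's formula gives $J(j)=2^{5-2j}\int_0^\infty t^{2j-1}K_0(t)^4dt$. The Bessel function $K_0$ is the two-dimensional propagator, so

$$K_0(t)^4=\frac18\int_{16}^\infty ds\,\Phi(s)K_0(\sqrt s\,t),\qquad \chi(j)=\int_{16}^\infty ds\,s^{-j}\Phi(s),$$

where $\Phi$ is proportional to the two-dimensional four-body phase space.

This phase space obeys a third-order differential equation whose solutions are products of complete elliptic integrals [13]. Let $K_\pm=K(k_\pm)$ and $K'_\pm=K(\sqrt{1-k_\pm^2})$, with

$$k_\pm^2=\tfrac12\pm\tfrac14\kappa\sqrt{4-\kappa}-\tfrac14(2-\kappa)\sqrt{1-\kappa},\qquad \kappa=16/s .$$

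A basis of solutions is $K_+K_-/s$, $K'_+K_-/s$ and $K'_+K'_-/s$. Eq. (10) gives $\chi(j)=24/j^3-24\zeta_2/j+O(1)$, that is, $\Phi\simeq(12\ln^2s-4\pi^2)/s$ at large $s$. This selects

$$\Phi(s)=\frac{16}{s}\,(K'_+K'_--K_+K_-).$$

All $a_X$ and $b_X$ vanish as $j\to\infty$, so the moment is inverted by residues:

$$\sigma_t^X=\frac{\alpha^4}{\pi s}\int_{16}^{s}ds'\,\Phi(s')\sum_{j_0=1,0,-1,-2}\operatorname*{Res}_{j=j_0}\left[\left(a_X+\frac{b_X}{s'}\right)\left(\frac s{s'}\right)^{j}\right]. \tag{12}$$

The sum of residues contains only powers and logarithms.

### The other terms of eq. (2)

We first show that $f_2\le\Lambda$. From eq. (3),

$$f_2=x^2(\Lambda-\beta)+2x\bar x\,(3\beta-\rho\Lambda)+\bar x^2[(1+\rho-\tfrac12\rho^2)\Lambda-(1+\rho)\beta].$$

Each of the three brackets is at most $\Lambda$. For the second, the Taylor series gives $(1+\rho)\Lambda\ge4\beta-\frac23\beta^3\ge3\beta$. For the third, $\rho\Lambda\le2\beta\sqrt\rho\le(1+\rho)\beta$. Also $\Lambda\le\ln(s/m^2)$, so that $\mathcal K_0\le4f_2^af_2^b\le4L(L+\Delta)$.

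In the variables $\nu_1,\nu_2,Q^2$ the measure in eq. (4) is $d\nu_1d\nu_2dQ^2/(\nu_1\nu_2)^2$. For the $u$-channel diagrams, $\nu_i$ is replaced by $s-\nu_i$. We apply the Cauchy–Schwarz inequality at fixed $\nu_1,\nu_2,Q^2$. For $\nu_1<\nu_2$, the variable $Q^2$ lies between $\nu_1\nu_2/s$ and $\nu_1$, and the region $\nu_2<\nu_1$ doubles the estimate. Hence

$$|\sigma_{tu}^0|\le\frac{16\alpha^4L(L+\Delta)}{\pi s}\int_0^s\frac{d\nu_2}{\nu_2}\int_0^{\nu_2}\frac{d\nu_1}{s-\nu_1}=\frac{8\pi\alpha^4}{3s}\,L(L+\Delta). \tag{13}$$

This holds at every energy. By positivity, twice this bound holds for any polarization.

The term $\sigma_B$ is at most twice the sum of the cross sections for radiation from line $a$ and from line $b$. Each of them is bounded by $\frac{\alpha}{3\pi}\int\frac{dM^2}{M^2}\,\sigma(\gamma\gamma\to l^+l^-\gamma^*)$, where $M$ is the mass of the radiated pair.

Only leptons are exchanged in this three-body process, so its cross section falls as $1/s$. It carries at most three logarithms: one from $\gamma\gamma\to l^+l^-$ and two from the emission. For $M\gg m$ this is explicit in the abelian part of the gluon–gluon Drell–Yan cross section [14]. At fixed masses, therefore,

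$$\sigma_B=O(\alpha^4L^4/s). \tag{14}$$

Eq. (14) rests on standard logarithmic counting and is not an explicit inequality like eq. (13). It is used only in eq. (18).

### Threshold

At threshold all leptons are at rest and $k_{1,2}=\omega(1,\pm\hat z)$, with $\omega=m_a+m_b$. Take transverse polarizations $\boldsymbol\epsilon_{1,2}$ and write the Dirac matrices as $\gamma^0=\tau_3$, $\gamma^i=i\tau_2\sigma_i$. The spinors are $\sqrt{2m}\,(\eta,0)$ and $\sqrt{2m}\,(0,\eta')$. For each pair define

$$S=\eta^\dagger\eta',\qquad V^i=\eta^\dagger\sigma_i\eta',$$

and let

$$\varepsilon=\boldsymbol\epsilon_1\cdot\boldsymbol\epsilon_2,\qquad H^{ik}=\epsilon_1^i\epsilon_2^k+\epsilon_2^i\epsilon_1^k-\varepsilon\,\delta_\perp^{ik}.$$

Absorption of photon 1 or 2 next to an external leg, including the adjacent propagator, gives the factor

$$\frac{F_{1,2}}{2m},\qquad F_{1,2}=(\boldsymbol\sigma\cdot\boldsymbol\epsilon_{1,2})(\tau_1\mp\sigma_z).$$

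In the $t$-channel diagrams the anticommutators $\{F_{1,2},\gamma^\mu\}$ give the purely spatial currents $-2i(\boldsymbol\epsilon_1\times\hat z)S_a$ and $2i(\boldsymbol\epsilon_2\times\hat z)S_b$. Since $q^2=-4m_am_b$, their contribution is $\varepsilon S_aS_b/(m_am_b)$, apart from the common factor $(4\pi\alpha)^2$. The $u$-channel diagrams give the same.

For radiation from line $a$, the virtual photon is at rest and couples to the current $2m_bV_b^i$.

- In four diagrams both real photons lie on one side of the emission vertex. The second propagator then reduces to $-1/(2\omega)$, and the four diagrams add up to the current $-2\varepsilon V_a^i/\omega$.
- The other two contain $(F_1\gamma^iF_2+F_2\gamma^iF_1)/(4m_a^2)$ and give $-2H^{ik}V_a^k/m_a$.

We contract with $2m_bV_b^i$, divide by $4m_b^2$, and add radiation from line $b$. Up to a phase, the sum of all twenty diagrams is

$$\mathcal M=\frac{(4\pi\alpha)^2}{m_am_b}\Big[\varepsilon\,(2S_aS_b+\mathbf V_a\cdot\mathbf V_b)+2H^{ik}V_a^iV_b^k\Big]. \tag{15}$$

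The spin sum of the squared bracket is $28|\varepsilon|^2+16\sum_{ik}|H^{ik}|^2$. It equals 28 and 64 for equal and opposite helicities. It equals 60 and 32 for parallel and perpendicular linear polarizations.

For identical leptons, eq. (15) is multiplied by $1-\Pi$, where $\Pi$ interchanges the spins of the two antileptons. This projects on the spin singlet. There the $H$ term vanishes and $\boldsymbol\sigma\cdot\boldsymbol\sigma=-3$, so the bracket becomes $-\varepsilon(1-\Pi)$. Its spin sum is $4|\varepsilon|^2$, to be divided by the statistical factor 4.

Finally, the flux factor is $1/(2s_0)$ and the nonrelativistic four-body phase space is

$$\frac{m_am_b\,s_0}{105\cdot2^7\pi^4}\left(1-\frac{s_0}{s}\right)^{7/2}.$$

### Identical and different flavours

At equal masses the amplitude for identical leptons is $\mathcal M_1-\mathcal M_2$. Here $\mathcal M_1$ is the amplitude for different flavours, and $\mathcal M_2$ is the same with the antileptons interchanged. Since $\frac14|\mathcal M_1-\mathcal M_2|^2\le\frac12(|\mathcal M_1|^2+|\mathcal M_2|^2)$,

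$$\sigma(l^+l^-l^+l^-)\le\sigma(l^+l^-l'^+l'^-). \tag{16}$$

This holds for any cuts that treat all leptons alike. It remains true when $Z$ exchange is included.

## 3 Results and Conclusion

The main result is eq. (6). It gives the photon-exchange cross section for all energies, masses and photon polarizations, without approximation. For equal masses it takes the form (12). The complete $1/s$ correction is given by eqs. (8) and (11) and the Table.

**The Table.** Coefficients of $L^n\Delta^k$ in $P_0$ and $P_c$.

| $P_0$ | $\Delta^0$ | $\Delta^1$ | $\Delta^2$ |
|---|---|---|---|
| $L^5$ | $-1/5$ | 0 | 0 |
| $L^4$ | $3/2$ | $-1/2$ | 0 |
| $L^3$ | $-24+4\zeta_2$ | $3$ | $-1/3$ |
| $L^2$ | $130-18\zeta_2-8\zeta_3$ | $-36+6\zeta_2$ | $3/2$ |
| $L^1$ | $-512+144\zeta_2+24\zeta_3-18\zeta_4$ | $130-18\zeta_2-8\zeta_3$ | $-12+2\zeta_2$ |
| $L^0$ | $848-260\zeta_2-96\zeta_3+27\zeta_4-32\zeta_5+16\zeta_2\zeta_3$ | $-256+72\zeta_2+12\zeta_3-21\zeta_4$ | $27-3\zeta_2-4\zeta_3$ |

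| $P_c$ | $\Delta^0$ | $\Delta^1$ | $\Delta^2$ |
|---|---|---|---|
| $L^5$ | $1/5$ | 0 | 0 |
| $L^4$ | $-11/2$ | $1/2$ | 0 |
| $L^3$ | $64-4\zeta_2$ | $-11$ | $1/3$ |
| $L^2$ | $-410+66\zeta_2+8\zeta_3$ | $96-6\zeta_2$ | $-11/2$ |
| $L^1$ | $1468-384\zeta_2-88\zeta_3+18\zeta_4$ | $-410+66\zeta_2+8\zeta_3$ | $34-2\zeta_2$ |
| $L^0$ | $-2404+820\zeta_2+272\zeta_3-99\zeta_4+32\zeta_5-16\zeta_2\zeta_3$ | $710-192\zeta_2-44\zeta_3+21\zeta_4$ | $-84+11\zeta_2+4\zeta_3$ |

The logarithms make the approach to the constant slow. For equal masses and $\sqrt s=100\,m$, the $1/s$ term of $\sigma_t^0$ is still $-22\%$ of the limiting value, although $s_0/s$ is only $0.0016$.

For different flavours, eqs. (2) and (13) bound the complete unpolarized cross section from below at every energy:

$$\sigma^0\ge2\sigma_t^0-\frac{8\pi\alpha^4}{3s}\,L(L+\Delta). \tag{17}$$

With eq. (14) as well, the complete cross section at $s\to\infty$ is

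$$\sigma=2\sigma_\infty^0+2\xi_1\xi_2\cos2\psi\;\sigma_\infty^l-\frac{2\alpha^4}{5\pi s}\,(1-\lambda_1\lambda_2)\,L^5+O\!\left(\frac{\alpha^4L^4}{s}\right). \tag{18}$$

The leading correction is thus present only for opposite helicities. The difference between the cross sections for equal and opposite helicities, which vanishes in the constant limit, is asymptotically $4\alpha^4L^5/(5\pi s)$.

The double zero of $R_c$ at $j=1$ gives two exact sum rules, valid for any masses:

$$\int_{s_0}^\infty\frac{ds}{s}\,\sigma_t^c=0,\qquad \int_{s_0}^\infty\frac{ds}{s}\,\ln\frac{s}{s_0}\;\sigma_t^c=0 .$$

Hence $\sigma_t^c$ changes sign at least twice.

Near threshold, the complete Born cross section is

$$\sigma\simeq\frac{\alpha^4\,C}{105\,m_am_b}\left(1-\frac{s_0}{s}\right)^{7/2}, \tag{19}$$

$$C=\begin{cases}46-18\lambda_1\lambda_2+14\,\xi_1\xi_2\cos2\psi,&\text{different flavours},\\[2pt] \tfrac12\,(1+\lambda_1\lambda_2+\xi_1\xi_2\cos2\psi),&\text{identical leptons}.\end{cases}$$

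For different flavours the asymmetries do not depend on the mass ratio, and opposite helicities are favoured by $16:7$. For identical leptons the Pauli principle removes the opposite-helicity term, and it lowers the unpolarized coefficient by a factor of 92.

The formulas pass the following analytic checks.

1. The Bessel moments $\chi(1)=7\zeta_3$ and $\chi(2)=(7\zeta_3-6)/16$ [15] turn the $j=1$ term of eq. (12) into the constant of refs. [4, 5].
2. For $m_a\ll m_b$, eq. (9) gives the known limit $2\sigma_\infty^0=\frac{28\alpha^4}{27\pi m_b^2}(\Delta^2+\frac{103}{21}\Delta+\dots)$ [6, 7].
3. At large $j$, the saddle point $z/w=m_a/m_b$ of eq. (6) gives the moment $\alpha^4\sqrt\pi\,s_0^{1-j}j^{-9/2}/(8m_am_b)$ for all three $X$. This corresponds to $C=2(1+\lambda_1\lambda_2+\xi_1\xi_2\cos2\psi)$, the value found directly from the $t$-channel spinor amplitude.
4. The residue of the equal-mass moment at $j=0$ reproduces eq. (11) at $\Delta=0$.
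5. For identical leptons, the modulus of the total threshold amplitude agrees with that of $\mathrm{Ps}_2\to\gamma\gamma$ in ref. [16]. The partial sums over groups of diagrams quoted there differ from ours, so only the total is compared.

Eq. (16) corrects the table of ref. [1]. At 500 and 2000 GeV, where that paper finds the electron and muon masses negligible, it lists 32.15 and 3.04 for $e^+e^-e^+e^-$. The entries for $e^+e^-\mu^+\mu^-$ are 16.43 and 1.52. The ratio is close to 2, whereas it cannot exceed 1. The cross-section formula of ref. [1] contains no factor $1/(2!\,2!)$ for identical leptons. Restoring it brings the ratio to $1/2$, the value expected when exchange interference is small.

The results have definite limits.

- Apart from eq. (16), they are lowest-order QED results without cuts on individual leptons. They do not replace a Monte Carlo calculation with detector cuts, and the power corrections describe the Standard Model only for $s\ll M_Z^2$.
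- Eq. (19) omits the Coulomb interaction, which matters at velocities of order $\alpha$.
- The term $\sigma_B$ has not been computed between the two ends of the energy range. It contributes to the $L^4/s$ and lower terms, and it dominates at threshold, where $2\sigma_t^0/\sigma^0=2/23$.
- For identical leptons the exchange terms are included only in eqs. (16) and (19), so eq. (18) is not claimed for that case.
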